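\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\lh}{span}
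\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Mean ergodic theorems on $(C_b(E),\mathscr{M}(E))$ without equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach and Kunze recovered the equivalences of the classical mean ergodic theorem on the pair $(C_b(E),\cM(E))$ for Markovian semigroups on Polish spaces, under an equicontinuity and a countability assumption on the averages. We prove these equivalences for every average scheme on every metrizable space, under a weak compactness condition that is necessary for weak ergodicity. For Markovian schemes on completely regular spaces we give a second characterization, which requires regularity at only one point in the support of each invariant measure. The fixed spaces alone decide weak ergodicity on a metrizable space if and only if that space is compact or discrete.
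\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sine (see \cite[\S 2.1]{krengel}), the Ces\`aro averages of a power-bounded operator on a Banach space converge strongly exactly when its fixed vectors separate the fixed vectors of its adjoint. For a transition semigroup on a space $E$ one is usually interested in a weaker kind of convergence, given by the duality between the bounded continuous functions $C_b(E)$ and the bounded measures $\cM(E)$. Gerlach and Kunze showed that the separation criterion fails in this setting, and they proved the following substitute. The terminology is recalled in Section~\ref{s.prelim}.

\begin{thm}[{\cite[Thm 5.7]{GK}}]\label{t.GK}
Let $(E,d)$ be a complete separable metric space and $(\cS,\cA)$ a Markovian average scheme whose index set has an increasing cofinal sequence. Assume that $(A_\alpha f)$ clusters in the strict topology $\beta_0$ for each bounded Lipschitz function $f$. The following are equivalent.
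\begin{enumerate}[(i)]
\item The scheme is weakly ergodic and $(A_\alpha f)$ is $\beta_0$-convergent for all $f\in C_b(E)$.
\item Each net $(A_\alpha'\delta_x)$, $x\in E$, has a $\sigma'$-cluster point.
\item $\fix(\cS')$ separates $\fix(\cS)$.
\item $\cM(E)=\fix(\cS')\oplus\overline{\lh}^{\sigma'}\rg(I-\cS')$.
\end{enumerate}
\end{thm}

The clustering hypothesis is a form of equicontinuity, close to the e-property of \cite{KPS,SW}. It is necessary for $\beta_0$-convergence but not for weak ergodicity; see the last example in \cite[Section 2]{GLLL}. Later work has therefore used the weaker notion of eventual continuity, due to Jaroszewska \cite{J} and to Gong and Liu \cite{GL}. For one-parameter Markov semigroups on Polish spaces, Gong, Liu, Liu and Liu \cite{GLLL} proved that tight Ces\`aro averages converge if they are eventually continuous at every point. They also characterized convergence to a unique invariant measure by eventual continuity together with a lower bound condition. Liu and Wan \cite{LW} showed that eventual continuity at a single point suffices in the latter result. Mean ergodic theorems for general semigroups are available on barrelled spaces \cite{kreidler} and for Koopman operators on $C_0(E)$ \cite{BI}, but these do not concern the pair $(C_b(E),\cM(E))$ over a noncompact space.
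\medskip

The aim of this article is to characterize weak ergodicity for arbitrary average schemes, with any number of invariant measures.

Our first main result, Theorem~\ref{t.main}, shows that weak ergodicity is equivalent to each of (ii)--(iv) as soon as the nets $(A_\alpha f)$, $f\in C_b(E)$, cluster \emph{weakly}. This condition is evidently necessary. The operators need not be positive, the index set is arbitrary, and $E$ is any metrizable space. For positive operators and a complete metric it is enough to test Lipschitz functions, and the same statements hold for $\beta_0$. In particular, Theorem~\ref{t.GK} stays true without separability, without the cofinal sequence, and with ``positive'' in place of ``Markovian''. The difficulty is that a net of measures can converge to a functional which is not a measure. We use Phillips' lemma to show that the defect is described by \emph{continuous} fixed functions, which the separation condition then forces to vanish.
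\smallskip

Our second main result, Theorem~\ref{t.local}, concerns Markovian schemes on arbitrary completely regular spaces and has no global regularity hypothesis. For the usual averages it says that weak ergodicity is equivalent to (ii) together with eventual continuity at one point in the support of each invariant probability measure. Likewise, for the implication (ii) $\Rightarrow$ (i) in Theorem~\ref{t.GK}, equicontinuity is needed at only one point of each such support. One-point conditions of this kind go back, in the case of a unique invariant measure, to Kukulski and Wojew\'odka-\'Sci\k{a}\.zko \cite{KW} and to \cite{LW}.
\smallskip

Ideally one would assume no regularity at all. We show that this is impossible on every metrizable space which is neither compact nor discrete, even if a subsequence of the Ces\`aro averages converges. We also show that positivity cannot simply be deleted from Theorem~\ref{t.GK}: for contractions the theorem is false already on $E=\R$.
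\medskip

Section~\ref{s.prelim} fixes the setting. General average schemes are treated in Section~\ref{s.general} and Markovian ones in Section~\ref{s.markov}. The counterexamples are collected in Section~\ref{s.examples}.

\section{The dual pair and its average schemes}\label{s.prelim}

Let $E$ be a nonempty completely regular Hausdorff space. We write $\cM(E)$ for the complex Borel measures $\mu$ which are \emph{$\tau$-additive}, i.e.\ $|\mu|(\bigcup_iU_i)=\sup_i|\mu|(U_i)$ for every increasing net of open sets, and $\cP(E)$ for the probability measures among them. On a Polish space every complex Borel measure is $\tau$-additive. We put $\dual{f}{\mu}=\int f\,d\mu$ and use the following standard facts, see \cite[\S\S 7.2, 7.10, 8.6]{bogachev}.
\begin{enumerate}[(M1)]
\item The spaces $C_b(E)$ and $\cM(E)$ norm each other. A bounded functional $\ell$ on $C_b(E)$ is given by an element of $\cM(E)$ if and only if $\ell(f_i)\to0$ for every net $(f_i)$ decreasing pointwise to $0$.
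\item If $0\le\mu\in\cM(E)$ and a uniformly bounded net of upper semicontinuous functions $u_i$ decreases to $u$, then $\dual{u_i}{\mu}\to\dual{u}{\mu}$. Moreover, $\mu$ is carried by its support.
\item If $E$ is completely metrizable or locally compact, then $\cM(E)$ is the space of Radon measures. In the first case, weakly compact subsets of $\cP(E)$ are tight.
\end{enumerate}

The weak topologies which the duality induces on $C_b(E)$ and $\cM(E)$ are denoted by $\sigma$ and $\sigma'$. An operator $S$ in the space $\cL(C_b(E),\sigma)$ of $\sigma$-continuous operators is bounded and has an adjoint $S'$ on $\cM(E)$. It is \emph{Markovian} if it is positive and $S\one=\one$. In that case we put $Su(x):=\dual{u}{S'\delta_x}$ for bounded Borel functions $u$. Then $Su$ is Borel and $\dual{Su}{\mu}=\dual{u}{S'\mu}$. Indeed, this follows from (M2) when $u$ is upper semicontinuous, and from a monotone class argument in general.

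We use the strict topology $\beta_0$ only for completely metrizable $E$ and only on bounded sets. There it is the topology of uniform convergence on compact sets, and it is finer than $\sigma$. Throughout,
\begin{center}
\emph{$\kappa$ stands for $\sigma$ or, if $E$ is completely metrizable, for either of $\sigma$ and $\beta_0$.}
\end{center}
All metrics are assumed to generate the topology of $E$. A net \emph{clusters} if each of its subnets has a convergent subnet.

\begin{defn}[\cite{GK}]
An \emph{average scheme} $(\cS,\cA)$ consists of a semigroup $\cS\subset\cL(C_b(E),\sigma)$ containing $I$ and a net $\cA=(A_\alpha)_{\alpha\in\Lambda}$ in $\cL(C_b(E),\sigma)$ such that, for all $f\in C_b(E)$, $\mu\in\cM(E)$ and $S\in\cS$,
\begin{enumerate}
\item[(AS1)] $\sup_\alpha\|A_\alpha\|<\infty$;
\item[(AS2)] $A_\alpha f$ lies in the $\sigma$-closed convex hull of $\cS f$, and $A'_\alpha\mu$ in the $\sigma'$-closed convex hull of $\cS'\mu$;
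\item[(AS3)] the operators $A_\alpha(S-I)$, $(S-I)A_\alpha$ and their adjoints tend to $0$ strongly.
\end{enumerate}
The scheme is \emph{weakly ergodic} if all nets $(A_\alpha f)$ converge in $\sigma$ and all nets $(A'_\alpha\mu)$ converge in $\sigma'$. We call it \emph{$\kappa$-ergodic} if, in addition, all nets $(A_\alpha f)$ converge in $\kappa$.
\end{defn}

Thus $\sigma$-ergodic means weakly ergodic, and $\beta_0$-ergodicity is assertion (i) of Theorem~\ref{t.GK}. A scheme is called positive or Markovian if all $S\in\cS$ are; by (AS2) the same is then true of all $A_\alpha$. The common fixed spaces are denoted by $\fix(\cS)$ and $\fix(\cS')$, and elements of the latter are called \emph{invariant}. By \cite[Thm 4.4]{GK}, which holds on every norming dual pair, a weakly ergodic scheme satisfies
\begin{equation}\label{eq.decomp}
\begin{split}
C_b(E)&=\fix(\cS)\oplus\overline{\lh}^{\sigma}\rg(I-\cS),\\
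\cM(E)&=\fix(\cS')\oplus\overline{\lh}^{\sigma'}\rg(I-\cS').
\end{split}
\end{equation}

The basic examples are Ces\`aro and Abel averages, but uncountable index sets also occur naturally. For a bounded commutative semigroup, such as a bounded one-parameter semigroup with no measurability in time, the operators $\prod_{S\in F}\frac1n\sum_{k<n}S^k$ form an average scheme indexed by $n\in\N$ and the finite sets $F\subset\cS$. It has no cofinal sequence if $\cS$ is uncountable.

The next lemma is essentially contained in \cite[Section 4]{GK}.

\begin{lem}\label{l.basic}
Let $(\cS,\cA)$ be an average scheme, $f\in C_b(E)$ and $\mu\in\cM(E)$.
\begin{enumerate}[(a)]
\item A $\sigma$-cluster point $h$ of $(A_\alpha f)$ lies in $\fix(\cS)$, and $f-h$ is annihilated by $\fix(\cS')$. A $\sigma'$-cluster point $\nu$ of $(A'_\alpha\mu)$ lies in $\fix(\cS')$, and $\mu-\nu$ is annihilated by $\fix(\cS)$.
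\item If $\fix(\cS')$ separates $\fix(\cS)$ and $(A_\alpha f)$ clusters in $\kappa$, then it converges in $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(S-I)h=0$ by (AS3) and the $\sigma$-continuity of $S$. If $\lambda$ is invariant, then $A'_\alpha\lambda=\lambda$ by (AS2), so $\dual{A_\alpha f}{\lambda}=\dual{f}{\lambda}$ for all $\alpha$. This proves the first half of (a), and the second half is symmetric. In (b), part (a) shows that all convergent subnets have the same limit.
\end{proof}

\section{Convergence of general average schemes}\label{s.general}

We begin with the statement of our first main result.

\begin{thm}\label{t.main}
Let $E$ be metrizable and let $(\cS,\cA)$ be an average scheme which satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $(A_\alpha f)$ clusters in $\kappa$ for every $f\in C_b(E)$.
\item The scheme is positive, $d$ is a complete metric on $E$, and $(A_\alpha f)$ clusters in $\kappa$ for every $f\in\Lip_b(E,d)$.
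\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(i)]
\item The scheme is $\kappa$-ergodic.
\item Each net $(A_\alpha'\delta_x)$, $x\in E$, has a $\sigma'$-cluster point.
\item $\fix(\cS')$ separates $\fix(\cS)$.
\item $\cM(E)=\fix(\cS')\oplus\overline{\lh}^{\sigma'}\rg(I-\cS')$.
\end{enumerate}
\end{thm}

The proof rests on two auxiliary results. The first uses Phillips' lemma \cite[Ch.~VII]{diestel}: if $\lambda_m$ are bounded, finitely additive scalar set functions on the power set of $\N$ and $\lambda_m(N)\to0$ for every $N\subset\N$, then $\sum_k|\lambda_m(\{k\})|\to0$. Note that the operator $T$ below is not assumed to be $\sigma$-continuous.

\begin{lem}\label{l.phillips}
Let $(E,d)$ be a metric space and $T\colon\Lip_b(E,d)\to C_b(E)$ a linear map with $\|Tf\|_\infty\le C\|f\|_\infty$. If $(f_i)$ is a decreasing net of $1$-Lipschitz functions with values in $[0,1]$, then $(Tf_i)$ is $\sigma$-convergent in $C_b(E)$.
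\end{lem}

\begin{proof}
We claim that for $x\in E$ and $\eps>0$ there are an open neighborhood $U$ of $x$ and an index $j$ such that
\begin{equation}\label{eq.cauchy}
|Tf_i-Tf_j|\le\eps\quad\text{on $U$ for all }i\ge j.
\end{equation}
Otherwise we find inductively indices $i_1\le i_2\le\dots$ and points $x_m\to x$ such that $g_m:=f_{i_m}-f_{i_{m+1}}$ satisfies $|Tg_m(x_m)|>\eps$. The functions $g_m$ are nonnegative and $2$-Lipschitz, and $\sum_mg_m\le1$. Choose $\delta>0$ with $C\delta\le\eps/2$ and put $h_m:=(g_m-\delta)^+$. Then
\begin{equation}\label{eq.hump}
|Th_m(x_m)|>\eps/2\quad\text{for all }m.
\end{equation}
At each point at most $1/\delta$ of the functions $h_m$ are nonzero. Hence, for every $N\subset\N$, the function $h_N:=\sum_{m\in N}h_m$ is $(4/\delta)$-Lipschitz with values in $[0,1]$. The set functions
\[
\lambda_m(N):=Th_N(x_m)-Th_N(x)
\]
are bounded and finitely additive, and $\lambda_m(N)\to0$ because $Th_N$ is continuous. Phillips' lemma gives $Th_m(x_m)-Th_m(x)\to0$. Applying $T$ to finite sums $\sum c_mh_m$ with $|c_m|=1$, we also see that $\sum_m|Th_m(x)|\le C$. Thus $Th_m(x_m)\to0$, contrary to \eqref{eq.hump}. This proves the claim.

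By \eqref{eq.cauchy}, the net $(Tf_i)$ has a pointwise limit $h$ with $|h|\le C$. On $U$ we have $|h-Tf_j|\le\eps$ and $|h-Tf_i|\le2\eps$ for $i\ge j$. The first estimate shows that $h$ is continuous. Given $\mu\in\cM(E)$, finitely many of the sets $U$ cover $E$ up to a set of $|\mu|$-measure at most $\eps$. The second estimate therefore gives $\limsup_i|\dual{h-Tf_i}{\mu}|\le2\eps\|\mu\|+2C\eps$.
\end{proof}

\begin{prop}\label{p.kernel}
Let $E$ be metrizable and let $X$ be either $C_b(E)$ or $\Lip_b(E,d)$ for a complete metric $d$. Suppose that $\fix(\cS')$ separates $\fix(\cS)$. Let $P\colon X\to\fix(\cS)$ be linear, bounded for the supremum norm, and such that $\dual{Pf}{\lambda}=\dual{f}{\lambda}$ for all $f\in X$ and $\lambda\in\fix(\cS')$. Then for each $\mu\in\cM(E)$ there is $\nu\in\cM(E)$ with $\dual{Pf}{\mu}=\dual{f}{\nu}$ for all $f\in X$.
\end{prop}

\begin{proof}
The uniform closure of $X$ is a unital $C^*$-algebra which separates points from closed sets. We identify it with $C(\hat E)$ for a compactification $\hat E$ of $E$, and write $\hat f$ for the extension of $f$. The functional $\ell(f):=\dual{Pf}{\mu}$ is represented by a Radon measure $\hat\nu$ on $\hat E$.
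\smallskip

\emph{Step 1.} Let $d$ be the given metric or, if $X=C_b(E)$, any metric on $E$. For nonempty finite $F\subset E$ put $\phi_F:=\min\{1,d(\cdot,F)\}$. As $F$ increases, $\phi_F$ decreases to $0$ on $E$, and $\hat\phi_F$ decreases to an upper semicontinuous function $\rho\ge0$ on $\hat E$. We show that
\begin{equation}\label{eq.rho}
\lim_F\int\hat\phi_F\,d|\hat\nu|=\int\rho\,d|\hat\nu|=0.
\end{equation}
The first equality is (M2) on $\hat E$. Fix $g\in X$. By Lemma~\ref{l.phillips}, applied to $Tf:=P(gf)$, the net $(P(g\phi_F))_F$ has a $\sigma$-limit $h\in C_b(E)$. This limit lies in the $\sigma$-closed space $\fix(\cS)$. For invariant $\lambda$ we have $\dual{h}{\lambda}=\lim_F\dual{g\phi_F}{\lambda}=0$, so $h=0$ by the separation assumption. Consequently
\[
\int\hat g\rho\,d\hat\nu=\lim_F\ell(g\phi_F)=\dual{h}{\mu}=0.
\]
Since the functions $\hat g$ are dense in $C(\hat E)$, the measure $\rho\hat\nu$ vanishes, and \eqref{eq.rho} follows.
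\smallskip

\emph{Step 2: $X=\Lip_b(E,d)$.} Let $\xi\in\hat E$ with $\rho(\xi)=0$, and let $(y_\gamma)$ be a net in $E$ converging to $\xi$. Since $\hat\phi_F=\min_{z\in F}\hat\phi_{\{z\}}$, for each $\eps\in(0,1)$ there is $z\in E$ with $\hat\phi_{\{z\}}(\xi)<\eps$. Then $d(y_\gamma,z)<\eps$ eventually. So $(y_\gamma)$ is a Cauchy net, and $\xi\in E$ by completeness. Thus $E=\{\rho=0\}$. By \eqref{eq.rho}, $\hat\nu$ is carried by this Borel set, and its restriction to $E$ is the required Radon measure.
\smallskip

\emph{Step 3: $X=C_b(E)$.} We verify the condition in (M1). Let $f_i\downarrow0$, where we may assume $f_i\le1$, and let $\eps>0$. Choose a locally finite partition of unity $(\chi_s)$ subordinate to the open cover by the sets $\{f_i<\eps\}$. Starting from any metric $d_0$ on $E$, define another one by
\[
d(x,y):=d_0(x,y)+\sum_s|\chi_s(x)-\chi_s(y)|.
\]
If $d(x,y)<1$, then some $\chi_s$ is positive at both $x$ and $y$. Hence each open $d$-ball of radius $1$ is covered by finitely many of the sets $\{f_i<\eps\}$. These sets increase with $i$, so for each $F$ we have $f_i\le\eps+\phi_F$ eventually. Therefore
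\[
\limsup_i|\ell(f_i)|\le\eps\|\hat\nu\|+\inf_F\int\hat\phi_F\,d|\hat\nu|=\eps\|\hat\nu\|
\]
by \eqref{eq.rho}. As $\hat\nu$ does not depend on $\eps$, we obtain $\ell(f_i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assertion (i) implies (ii), and it implies (iv) by \eqref{eq.decomp}. Let $h\in\fix(\cS)$ be annihilated by $\fix(\cS')$. If $\nu$ is a cluster point of $(A'_\alpha\delta_x)$, then $h(x)=\dual{h}{\nu}=0$ by Lemma~\ref{l.basic}(a). Hence (ii) implies (iii). Since $h$ is annihilated by both summands in (iv), also (iv) implies (iii).

Assume (iii). Put $X:=C_b(E)$ in case (a) and $X:=\Lip_b(E,d)$ in case (b). By Lemma~\ref{l.basic}, the $\kappa$-limit $Pf$ of $(A_\alpha f)$ exists for $f\in X$, and $P$ satisfies the assumptions of Proposition~\ref{p.kernel}. So for each $\mu\in\cM(E)$ there is $\nu_\mu\in\cM(E)$ with
\begin{equation}\label{eq.limit}
\lim_\alpha\dual{f}{A'_\alpha\mu}=\dual{Pf}{\mu}=\dual{f}{\nu_\mu}\qquad(f\in X).
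\end{equation}
In case (a) this proves (i).

In case (b), extend $P$ to $C_b(E)$ by $Pf(x):=\dual{f}{\nu_{\delta_x}}$. For real $f\in C_b(E)$ the Lipschitz functions
\begin{equation}\label{eq.lip}
g_k(x):=\inf_y\big(f(y)+kd(x,y)\big),\qquad h_k(x):=\sup_y\big(f(y)-kd(x,y)\big)
\end{equation}
are uniformly bounded, with $g_k\uparrow f$ and $h_k\downarrow f$. By positivity and dominated convergence, $Pg_k\uparrow Pf$ and $Ph_k\downarrow Pf$ pointwise. Hence $Pf$ is lower and upper semicontinuous, so $Pf\in C_b(E)$. By Dini's theorem both sequences converge uniformly on compact sets. We evaluate the inequalities
\[
A_\alpha g_k\le A_\alpha f\le A_\alpha h_k
\]
against positive measures if $\kappa=\sigma$, and on compact sets if $\kappa=\beta_0$. Passing to the limit first in $\alpha$ and then in $k$ gives $A_\alpha f\to Pf$ in $\kappa$. Finally, $\dual{Pf}{\mu}=\lim_k\dual{Pg_k}{\mu}=\lim_k\dual{g_k}{\nu_\mu}=\dual{f}{\nu_\mu}$. So \eqref{eq.limit} holds for all $f\in C_b(E)$, and (i) follows.
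\end{proof}

\begin{rem}
Parts of Proposition~\ref{p.kernel} can be obtained from known results. If $E$ is Polish and $P$ is the weak limit of a \emph{sequence} of averages, it reduces to the weak sequential completeness of $\cM(E)$. This is Alexandrov's theorem for $X=C_b(E)$; for Lipschitz functions see \cite{pachl,HSWZ}. If $E$ is separable and $X=C_b(E)$, it also follows from Kraaij's closed graph theorem for the strict topology \cite{kraaij}, since the graph of $P$ is weakly closed.
\end{rem}

\section{A local criterion for Markovian average schemes}\label{s.markov}

Unless stated otherwise, $E$ is now any completely regular Hausdorff space. For a bounded net $\mathbf u=(u_\gamma)$ in $C_b(E)$ and $z\in E$ define
\begin{align*}
\osc_\sigma(\mathbf u,z)&:=\inf_U\ \sup_{\mu\in\cP(E),\,\mu(U)=1}\ \limsup_\gamma|\dual{u_\gamma}{\mu}-u_\gamma(z)|,\\
\osc_{\beta_0}(\mathbf u,z)&:=\inf_U\ \sup_{K\subset U\text{ compact}}\ \limsup_\gamma\,\sup_{y\in K}|u_\gamma(y)-u_\gamma(z)|,
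\end{align*}
where $U$ runs through the open neighborhoods of $z$. Passing to a subnet does not increase these numbers. For the net $(A_\alpha f)$ we write $\osc_\kappa(f,z)$. Both oscillations vanish at a point where $(A_\alpha f)$ is equicontinuous.

If $\Lambda$ has an increasing cofinal sequence, then for each $\mu$ the limit superior in the first line is attained along a sequence that eventually exceeds every index. By Fatou's lemma it then suffices to take Dirac measures, so that
\[
\osc_\sigma(f,z)=\inf_U\,\sup_{y\in U}\,\limsup_\alpha|A_\alpha f(y)-A_\alpha f(z)|.
\]
For Ces\`aro averages, the vanishing of this quantity for all bounded Lipschitz $f$ is the Ces\`aro eventual continuity at $z$ used in \cite{GLLL}.

Let $\cT$ be either $C_b(E)$ or $\Lip_b(E,d)$ for some metric $d$, which need not be complete. We consider the condition
\begin{equation}\label{eq.L}\tag{L}
\inf_{z\in\supp\mu}\osc_\kappa(f,z)=0\quad\text{for all $f\in\cT$ and all invariant $\mu\in\cP(E)$.}
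\end{equation}
A bounded real Borel function $u$ is called \emph{subinvariant} if $u\le Su$ for all $S\in\cS$.

\begin{thm}\label{t.local}
For a Markovian average scheme $(\cS,\cA)$ the following are equivalent.
\begin{enumerate}[(i)]
\item The scheme is $\kappa$-ergodic.
\item Condition \eqref{eq.L} holds, and each net $(A'_\alpha\delta_x)$, $x\in E$, has a $\sigma'$-cluster point.
\item Condition \eqref{eq.L} holds, and the only upper semicontinuous subinvariant function $u\ge0$ with $\dual{u}{\mu}=0$ for all invariant $\mu\in\cP(E)$ is $u=0$.
\end{enumerate}
\end{thm}

The second half of (iii) is a separation condition in which semicontinuous subinvariant functions take the place of continuous fixed ones. Example~\ref{ex.local} shows that continuous fixed functions would not suffice. We need two lemmas, of which the first is well known.

\begin{lem}\label{l.level}
Let $\cS$ be Markovian, $u$ subinvariant, $\mu\in\cP(E)$ invariant and $c\in\R$. Then the restriction $\mu|_B$ of $\mu$ to $B:=\{u>c\}$ is invariant.
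\end{lem}

\begin{proof}
Let $S\in\cS$ and $v:=(u-c)^+$. Then $v\le Sv$ and both functions have the same $\mu$-integral, so they agree almost everywhere. Hence $(S'\delta_x)(B)=0$ for almost every $x\notin B$. For Borel sets $D\subset B$ this gives $\mu(D)=\int S\one_D\,d\mu=\int_BS\one_D\,d\mu$. Thus $S'(\mu|_B)\ge\mu|_B$, and equality holds because the total masses agree.
\end{proof}

Let $\mathbf u=(u_\gamma)$ be a net of real continuous functions with $|u_\gamma|\le b$. Denote by $\cU$ the set of real $g\in C_b(E)$ such that
\begin{align*}
&\limsup_\gamma\dual{u_\gamma-g}{\mu}\le0\text{ for all }0\le\mu\in\cM(E)&&\text{if }\kappa=\sigma,\\
&(u_\gamma-g)^+\to0\text{ uniformly on compact sets}&&\text{if }\kappa=\beta_0.
\end{align*}
By (M3) the second condition implies the first. The \emph{upper envelope} $\overline u$ is the pointwise infimum of $\cU$. The \emph{lower envelope} $\underline u$ is the negative of the upper envelope of $(-u_\gamma)$. These functions are upper and lower semicontinuous, respectively, and they depend monotonically on the net. Testing with Dirac measures shows that $-b\le\underline u\le\overline u\le b$.

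\begin{lem}\label{l.env}
The envelopes have the following properties.
\begin{enumerate}[(a)]
\item $\dual{\underline u}{\mu}\le\liminf_\gamma\dual{u_\gamma}{\mu}\le\limsup_\gamma\dual{u_\gamma}{\mu}\le\dual{\overline u}{\mu}$ for all $\mu\in\cP(E)$.
\item If $\underline u=\overline u$, then $(u_\gamma)$ is $\kappa$-convergent in $C_b(E)$.
\item If $(u_\gamma)$ converges pointwise, then $\overline u-\underline u\le2\osc_\kappa(\mathbf u,\cdot)$.
\item If $S$ is Markovian and $\|Su_\gamma-u_\gamma\|_\infty\to0$, then $\overline u\le S\overline u$ and $\underline u\ge S\underline u$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g_1,g_2\in\cU$, then $\min\{g_1,g_2\}\in\cU$. This is clear for $\kappa=\beta_0$; for $\kappa=\sigma$ one splits $\mu$ along the set $\{g_1\le g_2\}$. So the functions $g\in\cU$ with $g\le b$ form a uniformly bounded net decreasing to $\overline u$, and (M2) gives
\begin{equation}\label{eq.inf}
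\dual{\overline u}{\mu}=\inf_{g\in\cU}\dual{g}{\mu}\qquad(\mu\in\cP(E)).
\end{equation}
This and the same formula for $(-u_\gamma)$ prove (a).

(b) The common envelope is continuous, and it is the $\sigma$-limit by (a). Let $\kappa=\beta_0$, let $K$ be compact and $\eps>0$. By Dini's theorem some $g\in\cU$ satisfies $g\le\overline u+\eps$ on $K$, so eventually $u_\gamma\le\overline u+2\eps$ on $K$. The lower bound is symmetric.

(c) Fix $z$, put $c:=\lim_\gamma u_\gamma(z)$ and let $\eta>\osc_\kappa(\mathbf u,z)$. Choose a neighborhood $U$ for which the supremum in the definition of the oscillation is less than $\eta$. Let $\chi\colon E\to[0,1]$ be continuous with $\chi(z)=1$ and closed support in $U$, and put $g:=(c+\eta)\chi+b(1-\chi)$. Then
\[
u_\gamma-g\le\chi\,(u_\gamma-c-\eta).
\]
For $\mu\ge0$ the measure $\chi\mu$ is carried by $U$, and for compact $K$ the set $K\cap\supp\chi$ is a compact subset of $U$. In either case the choice of $U$ yields $g\in\cU$. Hence $\overline u(z)\le c+\eta$, and symmetrically $\underline u(z)\ge c-\eta$.

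(d) We show that $Sg\in\cU$ for $g\in\cU$. For $\kappa=\sigma$ and $\mu\ge0$,
\[
\limsup_\gamma\dual{u_\gamma-Sg}{\mu}=\limsup_\gamma\dual{u_\gamma-g}{S'\mu}\le0.
\]
For $\kappa=\beta_0$ we use $(u_\gamma-Sg)^+\le\|u_\gamma-Su_\gamma\|_\infty+S(u_\gamma-g)^+$. The last term tends to $0$ uniformly on each compact set $K$, because $\{S'\delta_x:x\in K\}$ is tight by (M3). Now \eqref{eq.inf} gives $\overline u\le\inf_{g\in\cU}Sg=S\overline u$. The second inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}]
(i) $\Rightarrow$ (ii). The $\kappa$-limit of $(A_\alpha f)$ is continuous, so $\osc_\kappa(f,\cdot)=0$. The nets $(A'_\alpha\delta_x)$ converge.

(ii) $\Rightarrow$ (iii). Let $u$ be as in (iii) and $x\in E$. The set $\{\nu\in\cP(E):\dual{u}{\nu}\ge u(x)\}$ is convex, and it is $\sigma'$-closed because $\nu\mapsto\dual{u}{\nu}$ is upper semicontinuous on $\cP(E)$ by (M2). It contains all $S'\delta_x$. By (AS2) it contains all $A'_\alpha\delta_x$, and hence a cluster point $\nu$ of this net. As $\nu$ is invariant, $u(x)\le\dual{u}{\nu}=0$.

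(iii) $\Rightarrow$ (i). We first show that all nets $(A_\alpha f)$ cluster in $\kappa$. By Tychonoff's theorem, any subnet of $(A_\alpha)$ has a subnet $(A_\gamma)$ such that $(A_\gamma f)$ converges pointwise for every $f\in C_b(E)$. For real $f$ let $\overline f$ and $\underline f$ be the envelopes of $(A_\gamma f)$. The function $\omega_f:=\overline f-\underline f\ge0$ is upper semicontinuous, and it is subinvariant by (AS3) and Lemma~\ref{l.env}(d).

Fix an invariant $\mu\in\cP(E)$, and let $f\in\cT$ be real. Suppose that $\mu(\{\omega_f>c\})>0$ for some $c>0$. By Lemma~\ref{l.level} there is then an invariant probability measure whose support lies in the closed set $\{\omega_f\ge c\}$. On this set $\osc_\kappa(f,\cdot)\ge c/2$ by Lemma~\ref{l.env}(c), contrary to \eqref{eq.L}. So $\omega_f=0$ $\mu$-almost everywhere. Since $\dual{A_\gamma f}{\mu}=\dual{f}{\mu}$, Lemma~\ref{l.env}(a) gives $\dual{\underline f}{\mu}=\dual{f}{\mu}=\dual{\overline f}{\mu}$.

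For arbitrary real $f\in C_b(E)$, monotonicity of the envelopes now yields
\[
\dual{\overline f}{\mu}\le\inf\{\dual{g}{\mu}:g\in\cT,\ g\ge f\}=\dual{f}{\mu},
\]
where \eqref{eq.lip} is used if $\cT=\Lip_b(E,d)$. Similarly $\dual{\underline f}{\mu}\ge\dual{f}{\mu}$. Thus $\dual{\omega_f}{\mu}=0$ for all invariant $\mu\in\cP(E)$, and $\omega_f=0$ by (iii). By Lemma~\ref{l.env}(b), the net $(A_\gamma f)$ converges in $\kappa$. This proves the clustering.

Next we show that $\fix(\cS')$ separates $\fix(\cS)$. Let $h\in\fix(\cS)$ be annihilated by all positive invariant measures; we may assume $h$ is real. The function $h^+$ is subinvariant. By Lemma~\ref{l.level}, $\dual{h^+}{\mu}=\dual{h}{\mu|_{\{h>0\}}}=0$ for all invariant $\mu\in\cP(E)$. Hence $h^+=0$, and likewise $h^-=0$.

By Lemma~\ref{l.basic}, $(A_\alpha f)$ converges in $\kappa$ to some $Pf\in\fix(\cS)$ for every $f$, and $P$ is a positive operator. Let $f_i\downarrow0$ be a uniformly bounded net and put $u:=\inf_iPf_i$. This function is nonnegative and upper semicontinuous. By (M2) it satisfies $Su=u$ for $S\in\cS$, and $\dual{u}{\mu}=\inf_i\dual{f_i}{\mu}=0$ for invariant $\mu\in\cP(E)$. So $u=0$. Consequently $\dual{Pf_i}{\mu}\to0$ for every $\mu\in\cM(E)$. By (M1), the functional $f\mapsto\dual{Pf}{\mu}$ is given by a measure, which is the $\sigma'$-limit of $(A'_\alpha\mu)$.
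\end{proof}

The envelopes also turn the hypothesis of Theorem~\ref{t.main} into a condition at individual points.

\begin{cor}\label{c.eventual}
An arbitrary average scheme on a metrizable space is weakly ergodic if and only if $\fix(\cS')$ separates $\fix(\cS)$ and $\osc_\sigma(f,\cdot)=0$ for all $f\in C_b(E)$. If the scheme is positive and $d$ is complete, it suffices to consider $f\in\Lip_b(E,d)$.
\end{cor}

\begin{proof}
If $\osc_\sigma(f,\cdot)=0$, apply Lemma~\ref{l.env}(b),(c) to the real and imaginary parts of a pointwise convergent subnet. This shows that $(A_\alpha f)$ clusters in $\sigma$. Conversely, the oscillations of a weakly ergodic scheme vanish. Now use Theorem~\ref{t.main}.
\end{proof}

Condition \eqref{eq.L} can also follow from pointwise convergence alone. For the iterates of an asymptotically stable operator, the analogue of the last statement below is due to Hille, Szarek and Ziemla\'nska \cite{HSZ}; see also \cite{GLLL}.

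\begin{cor}
Let $(E,d)$ be complete and $(\cS,\cA)$ a Markovian scheme with an increasing cofinal sequence $(\alpha_n)$ in $\Lambda$. Assume that each net $(A'_\alpha\delta_x)$ has a $\sigma'$-cluster point. Assume also that, for all $f\in\Lip_b(E,d)$ and invariant $\mu\in\cP(E)$, the points of $\supp\mu$ at which $(A_\alpha f)$ converges form a nonmeager subset of $E$. Then the scheme is $\beta_0$-ergodic.

In particular, weak ergodicity of a Markovian scheme with such a sequence implies $\beta_0$-ergodicity if the support of every invariant probability measure has an interior point.
\end{cor}

\begin{proof}
Given $f$, $\mu$ and $\eps>0$, the closed sets
\[
\{x\in\supp\mu:|A_\alpha f(x)-A_{\alpha_n}f(x)|\le\eps\text{ for all }\alpha\ge\alpha_n\},\qquad n\in\N,
\]
cover a nonmeager set. So one of them has an interior point $z$, and $\osc_{\beta_0}(f,z)\le2\eps$. Thus \eqref{eq.L} holds and Theorem~\ref{t.local} applies. The last statement follows from Baire's theorem.
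\end{proof}

\section{Counterexamples}\label{s.examples}

In all examples $\cS=\{S^n:n\ge0\}$ and $A_n=\frac1n\sum_{k<n}S^k$.

The first two examples share a construction. Let $E$ be a metric space and $z\in E$. Let $D\subset E\setminus\{z\}$ consist of the terms of two sequences, all distinct, of which the first converges to $z$ and the second has no cluster point. Surround the points $c\in D$ by pairwise disjoint open balls which miss $z$ and whose radii tend to $0$. Let $\psi_c\colon E\to[0,1]$ be continuous, equal to $1$ at $c$ and zero outside the ball around $c$. If $(t_c)_{c\in D}$ is bounded and tends to $0$ along the first sequence, then $\sum_ct_c\psi_c$ lies in $C_b(E)$ and has norm $\sup_c|t_c|$. Indeed, the sum over the first sequence converges uniformly and the sum over the second is locally finite.

Our first example strengthens \cite[Example 6.2]{GK}. It shows that clustering in Theorem~\ref{t.main} cannot be weakened to the existence of one cluster point, as it can in the classical theorem. It also shows that \eqref{eq.L} cannot be omitted from Theorem~\ref{t.local}.

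\begin{example}\label{ex.osc}
Let $E$ be metrizable and neither compact nor discrete. Choose $z$ and $D=\{a_k,b_k:k\ge1\}$ as above, where $a_k\to z$ and $(b_k)$ has no cluster point. For $j\ge1$ and $j!\le k<(j+1)!$ define
\begin{align*}
\lambda_{a_k}&:=\delta_{a_{k+1}},&\lambda_{b_k}&:=\delta_{a_{k+1}}&&\text{if $j$ is even},\\
\lambda_{a_k}&:=(1-\tfrac1j)\delta_{a_{k+1}}+\tfrac1j\delta_{b_{k+1}},&\lambda_{b_k}&:=\delta_{b_{k+1}}&&\text{if $j$ is odd}.
\end{align*}
Since $\lambda_{a_k}\to\delta_z$ weakly, the formula
\[
Sf:=f(z)\one+\sum_{c\in D}\dual{f}{\lambda_c-\delta_z}\,\psi_c
\]
defines an operator on $C_b(E)$. It is $\sigma$-continuous because $\sum_c|\dual{\psi_c}{\mu}|\le\|\mu\|$, and it is Markovian. We have $S'\delta_z=\delta_z$ and $S'\delta_c=\lambda_c$, and each $S'\delta_x$ is a finitely supported probability measure on $D\cup\{z\}$.

Started at $a_m$ or $b_m$, the corresponding chain is in $\{a_{m+n},b_{m+n}\}$ at time $n$. If $j$ is even and $j!\ge m$, it visits all $a_k$ with $j!<k\le(j+1)!$. This accounts for all but $j!$ of the first $(j+1)!$ times. Hence
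\[
A_{(j+1)!}f\to f(z)\one\qquad(j\to\infty,\ j\text{ even})
\]
pointwise on $D\cup\{z\}$. As $\|SA_nf-A_nf\|_\infty\to0$, the convergence holds pointwise on $E$, and thus in $\sigma$. So this subsequence of the averages is a weakly ergodic scheme. It follows that $\fix(\cS)=\C\one$ and $\fix(\cS')=\C\delta_z$ separate each other, that \eqref{eq.decomp} holds, and that all sequences $(A_nf)$ and $(A'_n\mu)$ have cluster points.

Now let $j$ be odd and start at $a_1$. The probability of visiting $a_{j!+l}$ is at most $(1-1/j)^l$ for $0\le l\le(j+1)!-j!$, and these numbers sum to at most $j$. For $f:=\sum_k\psi_{b_k}$ we obtain
\[
A_{(j+1)!}f(a_1)\ge1-\frac{j!+j}{(j+1)!}\to1\qquad(j\to\infty,\ j\text{ odd}),
\]
whereas $f(z)=0$. The Ces\`aro averages are therefore not weakly ergodic.
\end{example}

\begin{prop}
For a metrizable space $E$ the following are equivalent.
\begin{enumerate}[(i)]
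\item Every average scheme on $(C_b(E),\cM(E))$ whose fixed spaces separate each other is weakly ergodic.
\item $E$ is compact or discrete.
\end{enumerate}
\end{prop}

\begin{proof}
Example~\ref{ex.osc} shows that (i) implies (ii). For the converse we check condition (a) of Theorem~\ref{t.main}. If $E$ is discrete, every bounded net clusters in $\beta_0$ by Tychonoff's theorem. If $E$ is compact, then $\cM(E)$ is the norm dual of $C_b(E)$. Since $\fix(\cS)$ separates $\fix(\cS')$, the Hahn--Banach theorem shows that $\fix(\cS)+\lh\rg(I-\cS)$ is norm dense. By (AS1)--(AS3), all nets $(A_\alpha f)$ converge in norm.
\end{proof}

Next we show that positivity is needed in Theorem~\ref{t.main}(b) and in Theorem~\ref{t.GK}.

\begin{example}\label{ex.signed}
Let $(E,d)$ be a complete, nondiscrete metric space on which some bounded continuous function is not uniformly continuous, for instance $E=\R$. The failure of uniform continuity provides distinct points $a_k,b_k$, $k\ge0$, without cluster point and with $d(a_k,b_k)\to0$. For $k<0$ choose distinct points $a_k,b_k\ne z$ converging to a nonisolated point $z$ as $k\to-\infty$. After discarding finitely many terms and renumbering, $D=\{a_k,b_k:k\in\Z\}$ is as above. Put
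\[
\Delta_kf:=\tfrac12\big(f(a_k)-f(b_k)\big),\qquad\theta_k:=\psi_{a_k}-\psi_{b_k},\qquad Sf:=\sum_{k\in\Z}(\Delta_{k+1}f)\,\theta_k.
\]
Since $\Delta_kf\to0$ as $k\to-\infty$, this defines a $\sigma$-continuous contraction on $C_b(E)$. For $n\ge1$ we have $S^nf=\sum_k(\Delta_{k+n}f)\theta_k$.

If $Sf=f$, then $\Delta_kf$ is independent of $k$, hence zero, and so $f=0$. If $f$ is Lipschitz, then $\Delta_kf\to0$ as $|k|\to\infty$, and therefore $\|A_nf\|_\infty\to0$. This also shows that $\fix(\cS')=\{0\}$. Thus the clustering hypothesis of Theorem~\ref{t.GK} holds, and so do its assertions (iii) and, by the Hahn--Banach theorem, (iv). However, $f:=\sum_{k\ge0}\theta_k$ satisfies $A_nf(a_0)=1$ for all $n$. As $\fix(\cS)=\{0\}$, the sequence $(A_nf)$ has no $\sigma$-cluster point.
\end{example}

On all other complete metric spaces, positivity can be dropped from Theorem~\ref{t.main}(b). If $E$ is discrete, condition (a) is automatic. If all bounded continuous functions are uniformly continuous, then $\Lip_b(E,d)$ is norm dense in $C_b(E)$, so that under (iii) condition (a) follows from Lemma~\ref{l.basic}(b) and (AS1).

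The following example concerns the topological assumptions of Theorem~\ref{t.main}.

\begin{example}
Let $L$ be a compact Hausdorff space with a nonisolated point $p$. Let $K:=L\times(\N\cup\{\infty\})$, where the second factor is the one-point compactification of $\N$, and put $E:=K\setminus\{(p,\infty)\}$. Define a Markovian operator by $Sf(\xi,n):=f(\xi,n+1)$, with $\infty+1=\infty$.

A fixed function is determined by its values at the points $(\xi,\infty)$, $\xi\ne p$, and the Dirac measures at these points are invariant. So $\fix(\cS')$ separates $\fix(\cS)$. If $f$ extends continuously to $K$, then $(A_nf)$ converges uniformly. On the other hand, $A'_n\delta_{(p,1)}\to\delta_{(p,\infty)}$ in $\cM(K)$, so this sequence has no cluster point in $\cM(E)$.

If $L=[0,1]$ and $d$ is the restriction of a metric on $K$, all Lipschitz functions extend to $K$. Hence completeness is needed in Theorem~\ref{t.main}(b). If $L=[0,\omega_1]$ and $p=\omega_1$, then $E$ is the Tychonoff plank, and every $f\in C_b(E)$ extends to $K$ \cite[8.20]{GJ}. Hence metrizability in Theorem~\ref{t.main}(a) cannot be replaced by local compactness.
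\end{example}

Finally, a variant of \cite[Example 6.3]{GK} shows that under the local condition \eqref{eq.L}, assertions (iii) and (iv) of Theorem~\ref{t.main} no longer imply weak ergodicity.

\begin{example}\label{ex.local}
Let $z:=(0,0)$ and consider the closed subset
\[
E:=\{z\}\cup\{(k,0):k\ge1\}\cup\{(k,1/n):1\le k\le n\}
\]
of $\R^2$, where $k$ and $n$ are integers. Let $\varphi(k,t):=(k+1,t)$ if $k\ge1$ and this point lies in $E$, and let $\varphi$ map all other points to $z$. Then $\varphi$ is continuous, and we put $Sf:=f\circ\varphi$.

The points which are eventually mapped to $z$ are dense, so $\fix(\cS)=\C\one$. Induction on $k$ shows that an invariant measure charges no point $(k,t)$ with $k\ge1$, so $\fix(\cS')=\C\delta_z$. Thus (iii) and (iv) of Theorem~\ref{t.main} hold. Condition \eqref{eq.L} holds because $z$ is isolated. But $(A_n\one_{\{z\}})$ converges pointwise to the function that vanishes at the points $(k,0)$, $k\ge1$, and equals $1$ elsewhere. This function is discontinuous, so the scheme is not weakly ergodic.
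\end{example}

\end{document}
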